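\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\diam}{\mathrm{diam}}

\title{Shadow Covers and Optimal Reliable Spanners\\ for Minor-Free Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner is \emph{reliable} if the failure of any set $B$ of nodes, however large, harms only $\nu|B|$ other nodes. Har-Peled, Mendel, and Ol\'ah [2021] showed that against an attacker who sees the spanner, stretch $k$ requires $\Omega(n^{1+1/k})$ edges even for the uniform metric. With roughly this many edges they obtained stretch $(4+\eps)k-3$ for trees and planar graphs. Against an oblivious attacker, Filtser and Le [2022] obtained stretch $2+\eps$ with $\tilde O(n)$ edges for minor-free graphs, and asked whether stretch $2$ is possible for planar metrics.

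We determine the tradeoff between size and stretch for all minor-free metrics, in both models, up to polylogarithmic factors in the size. These metrics admit oblivious reliable spanners with stretch exactly $2$ and $\tilde O(n)$ edges, and deterministic reliable spanners with stretch exactly $k$ and $\tilde O(n^{1+1/k})$ edges, for every integer $k\ge2$. Both results are existential, and rest on a new structure that we call a \emph{shadow cover}. We also show that general metrics are strictly harder. Without the girth conjecture, we prove that deterministic stretch below $2k+1$ requires $\Omega(n^{1+1/k}/k)$ edges. For $\nu=1/\mathrm{polylog}(n)$, nearly as many edges are needed for every stretch below $2k+3$, which is polynomially more than ordinary spanners need.
\end{abstract}

\section{Introduction}

A spanner replaces the complete graph on a metric space by a sparse network with nearly the same distances. Formally, a \emph{$t$-spanner} of $(X,d_X)$ is a graph $H$ on $X$, with each edge weighted by the distance between its ends, in which $d_H(u,v)\le t\cdot d_X(u,v)$ for all $u,v$. Sparse spanners usually route many pairs through a few hubs, and are therefore easy to break. Bose, Dujmovi\'c, Morin, and Smid \cite{BDMS13} proposed to study spanners in which the damage is bounded in terms of the size of the failure, whatever that size is. We use the definitions of Buchin, Har-Peled, and Ol\'ah \cite{BHO19,BHO20}.

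\begin{definition}[Reliable spanner]\label{def:reliable}
Let $H$ be a graph on $X$, weighted by $d_X$, and let $B\subseteq X$ be an \emph{attack}. A set $B^+\supseteq B$ is a \emph{faulty extension} of $B$ for stretch $t$ if $d_{H\setminus B}(u,v)\le t\cdot d_X(u,v)$ for all $u,v\notin B^+$. Let $\nu\in(0,1)$.
\begin{enumerate}
\item $H$ is a \emph{deterministic} $\nu$-reliable $t$-spanner if every attack has a faulty extension with $|B^+|\le(1+\nu)|B|$.
\item A distribution over graphs $H$ is an \emph{oblivious} $\nu$-reliable $t$-spanner if every fixed attack has faulty extensions with $\E_H|B^+|\le(1+\nu)|B|$. Its size is the largest number of edges of a graph in its support.
\end{enumerate}
The spanner is \emph{$k$-hop} if the required paths can be chosen with at most $k$ edges.
\end{definition}

Euclidean spaces of constant dimension, and more generally doubling metrics, have reliable $(1+\eps)$-spanners of near-linear size in both models \cite{BHO19,BHO20,FL22}. This cannot extend to trees, because the leaves of a star form a uniform metric. For the uniform metric, stretch below $2$ requires $\Omega(n^2)$ edges in either model. Moreover, Har-Peled, Mendel, and Ol\'ah \cite{HMO21} proved that a deterministic reliable $k$-spanner of the uniform metric has $\Omega(n^{1+1/k})$ edges. As all its path lengths are integers, the same bound holds for every stretch below $k+1$.

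The known upper bounds decompose the metric into simpler pieces, and lose stretch in doing so. Using sparse covers and expanders, \cite{HMO21} obtained deterministic reliable spanners with roughly $n^{1+1/k}$ edges. Their stretch is $2k-1$ for the uniform metric, $(4+\eps)k-3$ for trees and planar graphs, and $O(k^2)$ for general metrics. Except for the uniform metric, their size also depends on the aspect ratio $\Phi$. Filtser and Le \cite{FL22} used locality-sensitive orderings (LSO's) to obtain oblivious spanners of near-linear size, with stretch $2$ for bounded treewidth and $2+\eps$ for minor-free graphs. They asked whether planar metrics admit stretch $2$, and named the deterministic tradeoff for general metrics as a major open problem. Both questions come down to whether the uniform metric is the only obstacle to reliability.

\subsection{Our contribution}

We show that for minor-free metrics the uniform metric is the only obstacle, and that for general metrics it is not. Table~\ref{tab:results} summarizes the results.

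\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Family & stretch & guarantee & size & ref\\ \hline
Uniform & $<2$ & Oblivious & $\Omega(n^2)$ & \cite{FL22}\\
 & $<k+1$ & Deterministic & $\Omega(n^{1+1/k})$ & \cite{HMO21}\\
 & $2k-1$ & Deterministic & $O(\nu^{-2}n^{1+1/k})$ & \cite{HMO21}\\ \hline
Tree, planar & $(4+\eps)k-3$ & Deterministic & $n^{1+1/k}\,\mathrm{poly}(\nu^{-1},\eps^{-1},\log n,\log\Phi)$ & \cite{HMO21}\\ \hline
$K_r$-minor-free & $2+\eps$ & Oblivious & $n\cdot O_r(\nu^{-1}\eps^{-2}\log^5n)$ & \cite{FL22}\\
 & $2$ (tight) & Oblivious & $n\cdot(\nu^{-1}\log n)^{O(r)}$ & Thm.~\ref{thm:oblivious}\\
 & $k$ (tight) & Deterministic & $n^{1+1/k}\cdot(\nu^{-1}\log n)^{O(r)}$ & Thm.~\ref{thm:deterministic}\\ \hline
General & $O(k^2)$ & Deterministic & $n^{1+1/k}\,\mathrm{poly}(\nu^{-1},\log n,\log\Phi)$ & \cite{HMO21}\\
 & $<2k+1$ & Deterministic & $\Omega(n^{1+1/k}/k)$ & Thm.~\ref{thm:girth}\\
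 & $<2k+3$ & Deterministic & $\Omega(n^{1+(1-\eps)/k})$ \ $(*)$ & Thm.~\ref{thm:beyond}\\
 & $<5$ & Oblivious & $\Omega(n^{2-\eps})$ \ $(*)$ & Thm.~\ref{thm:beyond}\\ \hline
\end{tabular}
\caption{\small Bounds for $\nu$-reliable spanners of $n$-point metrics; $k$ is an integer. The bounds marked $(*)$ hold for $\nu\le(\log n)^{-c}$, where $c$ depends only on $\eps$.}
\label{tab:results}
\end{table}

\paragraph{Optimal spanners for minor-free metrics.}
Let $X$ be any set of $n$ vertices in a weighted $K_r$-minor-free graph. We prove that $X$ has an oblivious $\nu$-reliable $2$-spanner with $n\cdot(\nu^{-1}\log n)^{O(r)}$ edges (Theorem~\ref{thm:oblivious}). This answers the question of \cite{FL22} on planar metrics. For every integer $k\ge2$, we prove that $X$ has a deterministic $\nu$-reliable $k$-spanner with $n^{1+1/k}\cdot(\nu^{-1}\log n)^{O(r)}$ edges (Theorem~\ref{thm:deterministic}). Thus, for fixed $r\ge 4$ and $\nu$, the worst-case size of a deterministic reliable $t$-spanner is
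\[
\tilde\Theta\big(n^{1+1/\lfloor t\rfloor}\big)\qquad\text{for every real }t\ge1.
\]
The previous exponent was about $1+\frac4{t+3}$ for trees and planar graphs, and about $1+\frac2{t+1}$ for the uniform metric. Our bounds depend neither on the aspect ratio nor on the size of the host graph. They therefore apply to points in polygonal domains and on polyhedral terrains, whose geodesic metrics are planar \cite{BKK25}. The proofs use the minimax theorem on a game of exponential size, and we do not obtain polynomial-time constructions.

\paragraph{Shadow covers.}
The \emph{diametral ball} of a pair $u,v$ is the ball of radius $d_X(u,v)/2$ around the midpoint of a shortest $u$--$v$ path. Every $k$-hop path inside this ball has stretch at most $k$. To find such a path after an attack, we would like a fair share of the ball to survive. On the line, Buchin et al.\ \cite{BHO19} call the points of mostly destroyed intervals the \emph{shadow} of the attack, and show that it is small.

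This fails already in trees. Attach a set $C$ of leaves to a root by unit edges. Attach many further vertices to the root by unit edges, and give each of them two leaves at distance $2$. Let $X$ be the set of all leaves. The diametral ball of two sibling leaves outside $C$ consists of these two leaves and $C$. So the attack $C$ destroys most of every such ball. Here the remedy is to ignore $C$. In general, however, the points that should be ignored depend on the attack.

Our main structural result is that a list of polylogarithmically many subsets of $X$ suffices for all attacks (Theorem~\ref{thm:shadow}). For all but $\nu|B|$ survivors $u$, and every diametral ball $R$ containing $u$, some listed set $Y$ contains $u$ and has $|R\cap Y|$ not much larger than $|R\setminus B|$. We call such a list a \emph{shadow cover}. The listed sets are taken from the attacker: each is an intersection of $r-1$ sets of survivors. If these intersections failed to thin out the balls, a Voronoi diagram of a random sample would contain a $K_r$ minor.

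\paragraph{From shadow covers to spanners.}
A shadow cover gives a few sparse graphs in which, after any attack, almost every surviving pair lies in a large surviving clique inside its diametral ball (Lemma~\ref{lem:clique}). Sampling vertices of these graphs gives the oblivious spanner, and sampling edges gives the deterministic one. In the second case we need a union bound over all attacks. For this we show that the cliques of a large matching can be chosen with little overlap.

\paragraph{Lower bounds for general metrics.}
Every metric has an ordinary $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADD93}, and this is optimal under Erd\H{o}s's girth conjecture. For deterministic reliable spanners we prove the corresponding lower bound unconditionally, for every $k$ and $\nu$ (Theorem~\ref{thm:girth}). For $\nu=1/\mathrm{polylog}(n)$ we go further: stretch $2k+1$ requires nearly $n^{1+1/k}$ edges, whereas $O(n^{1+1/(k+1)})$ suffice without failures. Even oblivious $3$-spanners require nearly $n^2$ edges (Theorem~\ref{thm:beyond}). Hence no construction with polynomial dependence on $1/\nu$ can match the classical tradeoff. We prove no new upper bound for general metrics.

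\subsection{Related work}

Filtser \cite{Fil23} further developed the reductions from LSO's to reliable spanners, and Elkin and Shabat \cite{ES26} combined the reduction of \cite{FL22} with new ultrametric covers. Filtser, Gitlitz, and Neiman \cite{FGN24} studied the weight of reliable spanners. Bhore et al.\ \cite{BKK25} showed that oblivious reliable $2$-spanners of trees can require $\Omega(n\log n)$ edges, so some polylogarithmic factor is necessary in Theorem~\ref{thm:oblivious}.

Several of our tools are known. Contracting Voronoi cells is a standard way to study balls in minor-free graphs \cite{BM03,BCE21,BC26,ZCZ26}, and Lemma~\ref{lem:CS} is the sampling argument of Clarkson and Shor \cite{CS89}. Intersecting a few random dense sets is the idea behind dependent random choice \cite{FS11}. The minimax theorem followed by sampling is used, for example, in sample compression \cite{MY16}. The choice of centers in Section~\ref{sec:oblivious} follows the $2$-hop spanner for the path in \cite{FL22}.

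Theorem~\ref{thm:girth} uses the moment curve, as do the graphs of Wenger \cite{Wen91}. Bodwin and Lopez \cite{BL26} used those graphs to prove an unconditional lower bound in a different model, that of subgraph spanners under edge faults of bounded degree. Theorem~\ref{thm:beyond} uses Ruzsa--Szemer\'edi graphs \cite{RS78}, built in the manner of \cite{Beh46,FLN02,AMS12}, together with the path counting of \cite{HMO21}. Such graphs are also the standard obstacle to sparsifying matchings \cite{GKK12}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n=|X|\ge4$, $\log$ is in base $2$, $[m]=\{1,\dots,m\}$, and $\ell=\lceil\log n\rceil+1$. A \emph{scale} is one of the $\ell$ numbers $1,2,4,\dots,2^{\ell-1}$. Note that $n\le2^{\ell-1}<2n$. Scales will count points rather than measure distances.

Fix $r\ge4$. A metric $(X,d_X)$ is \emph{$K_r$-minor-free} if $X$ is a set of vertices of a connected $K_r$-minor-free graph $G$ with positive edge weights, and $d_X$ is the restriction of $d_G$ to $X$. There is $\kappa=O(r\sqrt{\log r})$, $\kappa\ge1$, such that every simple $K_r$-minor-free graph on $m$ vertices has at most $\kappa m$ edges \cite{Kos84,Tho84}.

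\paragraph{Diametral balls.}
For each pair of distinct points $u,v\in X$, fix a shortest path in $G$ and let $m_{uv}$ be its midpoint. Subdividing edges creates no $K_r$ minor, so we may assume that $m_{uv}$ is a vertex. Put
\[
R_{uv}=\{z\in X: d_G(z,m_{uv})\le d_X(u,v)/2\}.
\]
Then $u,v\in R_{uv}$ and $\diam(R_{uv})\le d_X(u,v)$. Let $\cR$ be the collection of these sets, so that $|\cR|\le n^2/2$. From now on, a \emph{ball} is a member of $\cR$.

The next three lemmas concern a $K_r$-minor-free metric. They are standard, and we include the short proofs.

\begin{lemma}[Delaunay graph]\label{lem:del}
For every $Y\subseteq X$ there is a simple $K_r$-minor-free graph $\Del(Y)$ on $Y$ in which $R\cap Y$ is empty or induces a connected subgraph, for every ball $R$.
\end{lemma}
\begin{proof}
Assume $Y\neq\emptyset$. Assign each vertex $x$ of $G$ to its nearest point $c(x)\in Y$, breaking ties by a fixed order. All vertices on a shortest path from $x$ to $c(x)$ are assigned to $c(x)$, so the cells are connected. Contract them to obtain $\Del(Y)$. Let $R$ have center $m$ and radius $\rho$, and let $z\in R\cap Y$. Each vertex $x$ on a shortest $m$--$z$ path satisfies $d_G(m,c(x))\le d_G(m,x)+d_G(x,z)\le\rho$. Hence the cells along this path form a walk from $c(m)$ to $z$ inside $R\cap Y$.
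\end{proof}

\begin{lemma}\label{lem:bipartite}
Let $U,Z$ be disjoint vertex sets in a $K_r$-minor-free graph. If every vertex of $U$ has at least $r-1$ neighbors in $Z$, then $|U|\le\kappa|Z|$.
\end{lemma}
\begin{proof}
We build a simple minor $F$ on $Z$, starting with no edges and processing each $u\in U$ in turn. The neighbors of $u$ in $Z$ cannot be pairwise adjacent in $F$, since together with $u$ they would give a $K_r$ minor. Take two non-adjacent ones, and add the edge between them to $F$ by contracting $u$ into one of them. At the end $F$ has $|U|$ edges.
\end{proof}

\begin{lemma}\label{lem:CS}
For $W\subseteq X$ and a scale $a$, let $E_a(W)$ be the set of pairs of points of $W$ that lie in a common ball $R$ with $|R\cap W|\le a$. Then $|E_a(W)|\le3\kappa an$.
\end{lemma}
\begin{proof}
As $E_1(W)=\emptyset$, assume $a\ge2$. Put each point of $W$ in $Y$ independently with probability $1/a$. If $\{x,y\}\in E_a(W)$ because of $R$, then $R\cap Y=\{x,y\}$ with probability at least $a^{-2}(1-1/a)^{a-2}\ge1/(3a^2)$. In that case $\{x,y\}$ is an edge of $\Del(Y)$. The expected number of edges of $\Del(Y)$ is at most $\kappa n/a$.
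\end{proof}

\begin{lemma}[Janson's inequality {\cite[Theorem 2.14]{JLR00}}]\label{lem:janson}
Let $H$ contain each element of a finite set independently, and let $\mathcal P$ be a family of nonempty subsets of that set. Put $\mu=\sum_{P\in\mathcal P}\Pr[P\subseteq H]$ and $\bar\Delta=\sum\Pr[P\cup P'\subseteq H]$, where the second sum is over ordered pairs $P,P'\in\mathcal P$ with $P\cap P'\ne\emptyset$, including $P=P'$. Then the probability that $H$ contains no member of $\mathcal P$ is at most $\exp(-\mu^2/(2\bar\Delta))$.
\end{lemma}

\section{Shadow Covers}\label{sec:shadow}

In this section $(X,d_X)$ is a $K_r$-minor-free metric, $h=r-1$, and $c_r=16\kappa h\ln(4h)$.

\begin{definition}[Shadow cover]\label{def:shadow}
Let $\cY$ be a collection of subsets of $X$, and let $\gamma\ge1$. The \emph{shadow} $\Sh_\gamma(\cY,B)$ of an attack $B$ is the set of points $u\in X\setminus B$ that lie in some ball $R$ for which no $Y\in\cY$ satisfies
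\[
u\in Y\qquad\text{and}\qquad|R\cap Y|\le\gamma\cdot|R\setminus B|.
\]
We call $\cY$ a \emph{$(\tau,\gamma,\nu)$-shadow cover} if $|\cY|\le\tau$ and $|\Sh_\gamma(\cY,B)|\le\nu|B|$ for every $B\subseteq X$.
\end{definition}

Adding sets to $\cY$ can only shrink the shadow. Enlarging the attack keeps a point in the shadow, as long as that point survives.

\begin{theorem}[Shadow Cover for Minor-Free Metrics]\label{thm:shadow}
For every $\nu\in(0,1)$, every $n$-point $K_r$-minor-free metric has a $(\tau,\gamma,\nu)$-shadow cover with $\tau,\gamma\le(\nu^{-1}\log n)^{O(r)}$.
\end{theorem}

The excluded minor enters the proof only through the following lemma, proved in Section~\ref{sec:intersection}. Think of $A_1,\dots,A_h$ as the survivors of $h$ attacks, and of $R_i(u)$ as a ball that the $i$-th attack nearly empties. For most common survivors $u$, one of these balls is also nearly emptied by the \emph{other} $h-1$ attacks.

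\begin{lemma}[Intersection Lemma]\label{lem:intersection}
Let $A_1,\dots,A_h\subseteq Q\subseteq X$, and write $A_{-i}=\bigcap_{j\ne i}A_j$. Let $a\ge1$ and $\beta\ge c_r$. Suppose that $I\subseteq\bigcap_iA_i$, and that each $u\in I$ lies in balls $R_1(u),\dots,R_h(u)$ with
\[
|R_i(u)\cap A_i|\le a\qquad\text{and}\qquad|R_i(u)\cap A_{-i}|>\beta a\qquad\text{for all }i\in[h].
\]
Then $|I|\le c_r|Q|/\beta$.
\end{lemma}

In Section~\ref{sec:additive} we deduce a version of Theorem~\ref{thm:shadow} with an additive error.

\begin{lemma}\label{lem:additive}
Let $\eps\in(0,1)$ and $\gamma=4c_r\eps^{-h}$. For every $Q\subseteq X$ there is a collection $\cY_Q$ of $O(h\ell^2\eps^{-h})$ sets such that $|Q\cap\Sh_\gamma(\cY_Q,B)|\le\ell\eps|Q|$ for every $B\subseteq X$.
\end{lemma}

An additive error is too large for small attacks. We show that all excess damage is confined to one fixed half of the points, and then recurse on that half.

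\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Put $\eta=\nu/\ell$, and apply Lemma~\ref{lem:additive} with $\eps=\eta/(32\ell)$. For $Q\subseteq X$, write $S_Q(B)=Q\cap\Sh_\gamma(\cY_Q,B)$. We claim that there is a set $Q'\subseteq Q$ with
\begin{equation}\label{eq:peel}
|Q'|\le|Q|/2\qquad\text{and}\qquad|S_Q(B)\setminus Q'|\le\eta|B|\quad\text{for every }B\subseteq X.
\end{equation}

Take a maximal sequence of pairs $(B_i,D_i)$ in which the sets $D_i\subseteq S_Q(B_i)$ are pairwise disjoint and $|D_i|>\eta|B_i|$. Let $Q'=\bigcup_iD_i$. If some $B$ violated the second part of \eqref{eq:peel}, we could append $(B,S_Q(B)\setminus Q')$ to the sequence. So that part holds.

For the first part, note that $\sum_i|B_i|\le|Q'|/\eta$. Hence at least half of the points of $Q'$ belong to $B_i$ for at most $2/\eta$ indices $i$. Select each index independently with probability $\eta/4$, and let $B^*$ be the union of the selected attacks. Let $u$ be one of these points, say $u\in D_i$, so that $u\notin B_i$. With probability at least $\frac\eta4\cdot\frac12$, the index $i$ is selected and no attack containing $u$ is selected. Then $B_i\subseteq B^*$ and $u\notin B^*$, so $u\in S_Q(B^*)$. Therefore
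\[
\eta|Q'|/16\le\E|S_Q(B^*)|\le\ell\eps|Q|=\eta|Q|/32,
\]
which proves \eqref{eq:peel}.

Now let $Q_0=X$ and $Q_{j+1}=Q_j'$. Then $Q_\ell=\emptyset$. Put $\cY=\bigcup_{j<\ell}\cY_{Q_j}$. A point of $\Sh_\gamma(\cY,B)$ lies in $Q_j\setminus Q_{j+1}$ for some $j<\ell$, and then it lies in $S_{Q_j}(B)\setminus Q_{j+1}$. By \eqref{eq:peel}, $|\Sh_\gamma(\cY,B)|\le\ell\eta|B|=\nu|B|$. Finally, $\eps^{-h}=(32\ell^2/\nu)^{r-1}$, so both $|\cY|=O(h\ell^3\eps^{-h})$ and $\gamma$ are at most $(\nu^{-1}\log n)^{O(r)}$.
\end{proof}

\subsection{Intersecting Attacks: Proof of Lemma~\ref{lem:intersection}}\label{sec:intersection}

Let $Z_i=A_{-i}\setminus A_i$. The sets $I,Z_1,\dots,Z_h$ are pairwise disjoint, and all of them except $Z_i$ are contained in $A_i$. For $u\in I$ we have $|R_i(u)\cap Z_i|>\beta a-a\ge\beta a/2$.

Independently, sample each point of $I$ with probability $p$ and each point of $\bigcup_iZ_i$ with probability $p'$, where
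\[
p=\frac1{4ha},\qquad p'=\frac{2\ln(4h)}{\beta a}\le p.
\]
Let $Y$ be the sample, and let $Z=Y\setminus I$. Call $u\in I$ \emph{good} if $u\in Y$ and, for every $i\in[h]$:
\begin{enumerate}
\item[(a)] no point of $R_i(u)\cap A_i$ other than $u$ is sampled;
\item[(b)] some point of $R_i(u)\cap Z_i$ is sampled.
\end{enumerate}
Condition (a) fails for some $i$ with probability at most $hap=1/4$. Condition (b) fails for some $i$ with probability at most $h\exp(-p'\beta a/2)=1/4$. Neither condition involves $u$ itself, so $u$ is good with probability at least $p/2$.

Let $u$ be good and let $i\in[h]$. By (a) and (b), the set $R_i(u)\cap Y$ consists of $u$ and a nonempty subset of $Z_i$. It is connected in $\Del(Y)$ by Lemma~\ref{lem:del}, so $u$ has a neighbor in $Z_i\cap Y$. As the sets $Z_i$ are disjoint, $u$ has at least $h=r-1$ neighbors in $Z$. By Lemma~\ref{lem:bipartite} there are at most $\kappa|Z|$ good points. Taking expectations gives $|I|\,p/2\le\kappa p'|Q|$, that is, $|I|\le c_r|Q|/\beta$.\qed

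\subsection{Additive Error: Proof of Lemma~\ref{lem:additive}}\label{sec:additive}

Assume $Q\ne\emptyset$, and put $\beta=\gamma/2=2c_r\eps^{-h}$ and $\delta=\eps^h/(2h)$. Fix a scale $a$. A \emph{configuration} $\omega$ consists of a set $A\subseteq Q$ with $|A|\ge\eps|Q|$ and, for each $u\in A$, a ball $R(u)\ni u$ with $|R(u)\cap A|\le a$. A set $Y$ \emph{isolates} a pair $(u,R)$ if $u\in Y$ and $|R\cap Y|\le\beta a$. Consider the finite zero-sum game in which one player chooses $Y\subseteq Q$, the other chooses $\omega$, and the first player receives
\[
g(Y,\omega)=|\{u\in A: Y\text{ isolates }(u,R(u))\}|.
\]
If there is no configuration, nothing needs to be done at this scale.

\paragraph{The value of the game is at least $\delta|Q|$.}
Fix any distribution over configurations, and draw $\omega_1,\dots,\omega_h$ from it independently. Denote their sets by $A_i$ and their balls by $R_i(u)$. By convexity,
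\[
\E\Big|\bigcap_iA_i\Big|=\sum_{u\in Q}\Pr[u\in A_1]^h\ge\eps^h|Q|.
\]
By Lemma~\ref{lem:intersection}, all but $c_r|Q|/\beta=\eps^h|Q|/2$ points $u\in\bigcap_iA_i$ have an index $i$ such that $A_{-i}$ isolates $(u,R_i(u))$. Hence $\sum_i\E\,g(A_{-i},\omega_i)\ge\eps^h|Q|/2$. By symmetry, $\E\,g(A_{-1},\omega_1)\ge\delta|Q|$. Since $A_{-1}$ is independent of $\omega_1$, some fixed set $Y$ satisfies $\E\,g(Y,\omega_1)\ge\delta|Q|$.

\paragraph{A short list of sets.}
By the minimax theorem, there is a distribution $\pi$ over subsets of $Q$ with $\E_{Y\sim\pi}\,g(Y,\omega)\ge\delta|Q|$ for every configuration $\omega$. Call a pair $(u,R)$ \emph{likely} if $Y\sim\pi$ isolates it with probability at least $\delta$. Every configuration contains a likely pair $(u,R(u))$. Draw $\lceil3\delta^{-1}\ln n\rceil$ sets independently from $\pi$. A given likely pair is isolated by none of them with probability at most $n^{-3}$, and there are at most $n^3/2$ pairs. We may thus fix an outcome that isolates every likely pair. Let $\cY_Q$ be the union of these lists over the $\ell$ scales. It has $O(h\ell^2\eps^{-h})$ members.

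\paragraph{Bounding the shadow.}
Let $B\subseteq X$. For each $u\in Q\cap\Sh_\gamma(\cY_Q,B)$, fix a ball $R(u)$ that puts $u$ in the shadow. For a scale $a$, let $A$ be the set of these points with $a/2<|R(u)\setminus B|\le a$. Each of the points belongs to one scale. Since $A\cap B=\emptyset$, we have $|R(u)\cap A|\le a$ for all $u\in A$.

If $|A|\ge\eps|Q|$, then $A$ and its balls form a configuration. So there are $u\in A$ and $Y\in\cY_Q$ with $u\in Y$ and $|R(u)\cap Y|\le\beta a<\gamma|R(u)\setminus B|$, contrary to the choice of $R(u)$. Hence each of the $\ell$ scales contributes fewer than $\eps|Q|$ points.\qed

\section{Reliable Spanners for Minor-Free Metrics}\label{sec:spanners}

Both of our spanners are obtained by sampling from the following structure.

\begin{definition}[Reliable clique cover]\label{def:clique}
A \emph{$(\sigma,\nu)$-reliable clique cover} of $(X,d_X)$, where $\sigma\ge1$, consists of a graph $E_a$ on $X$ with at most $\sigma an$ edges for each scale $a$, with the following property. Every $B\subseteq X$ has a superset $B^\circ$ with $|B^\circ|\le(1+\nu)|B|$, such that for all distinct $u,v\notin B^\circ$ there are a scale $a$ and a set $T\subseteq X\setminus B$ satisfying:
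\begin{enumerate}
\item $u,v\in T$ and $\diam(T)\le d_X(u,v)$;
\item $T$ is a clique of $E_a$, and $a/\sigma\le|T|\le a$.
\end{enumerate}
We call $T$ a \emph{witness} of scale $a$ for $\{u,v\}$.
\end{definition}

\begin{lemma}\label{lem:clique}
For every $\nu\in(0,1)$, every $n$-point $K_r$-minor-free metric has a $(\sigma,\nu)$-reliable clique cover with $\sigma\le(\nu^{-1}\log n)^{O(r)}$.
\end{lemma}

We prove the lemma in Section~\ref{sec:clique}. Our two main theorems are derived from it in Sections~\ref{sec:oblivious} and~\ref{sec:deterministic}, with no further use of the excluded minor.

\begin{theorem}[Oblivious Reliable Spanner]\label{thm:oblivious}
For every $\nu\in(0,1)$, every $n$-point $K_r$-minor-free metric has an oblivious $\nu$-reliable $2$-hop $2$-spanner with $n\cdot(\nu^{-1}\log n)^{O(r)}$ edges.
\end{theorem}

\begin{theorem}[Deterministic Reliable Spanner]\label{thm:deterministic}
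For every $\nu\in(0,1)$ and every integer $k\ge2$, every $n$-point $K_r$-minor-free metric has a deterministic $\nu$-reliable $k$-hop $k$-spanner with $n^{1+1/k}\cdot(\nu^{-1}\log n)^{O(r)}$ edges. The constant in the $O(\cdot)$ is absolute.
\end{theorem}

\subsection{From Shadow Covers to Clique Covers: Proof of Lemma~\ref{lem:clique}}\label{sec:clique}

Let $\cY$ be a $(\tau,\gamma,\frac{\nu}{2\ell})$-shadow cover from Theorem~\ref{thm:shadow}, and put $\sigma=\max\{3\kappa\tau^3,12\gamma\tau\}$. Let $E_a$ be the union of $E_a(Y\cup Y'\cup Y'')$ over all $Y,Y',Y''\in\cY$. By Lemma~\ref{lem:CS}, $|E_a|\le\sigma an$.

Given $B$, we take shadows repeatedly. Let $B_0=B$, let $B_{i+1}=B_i\cup\Sh_\gamma(\cY,B_i)$, and let $B^\circ=B_\ell$. Then
\[
|B^\circ|\le\Big(1+\frac\nu{2\ell}\Big)^\ell|B|\le e^{\nu/2}|B|\le(1+\nu)|B|.
\]

Let $u,v\notin B^\circ$ be distinct, let $R=R_{uv}$, and let $n_i=|R\setminus B_i|$. Since $n_0\le n<2^\ell$ and $n_\ell\ge2$, there is $i<\ell$ with $n_{i+1}\ge n_i/2$. Each point $z\in R\setminus B_{i+1}$ survives $B_i$ and is outside its shadow. So there is $Y_z\in\cY$ with $z\in Y_z$ and $|R\cap Y_z|\le\gamma n_i$. This applies to $u$ and $v$ in particular. Some set $Y$ equals $Y_z$ for at least $n_{i+1}/\tau$ of the points $z$. Put
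\[
W=Y\cup Y_u\cup Y_v,\qquad T=(R\cap W)\setminus B.
\]
Then $|R\cap W|\le3\gamma n_i$ and $|T|\ge n_i/(2\tau)$.

Let $a$ be the scale with $a/2<|R\cap W|\le a$. The set $T$ is a clique of $E_a(W)\subseteq E_a$, and $a\ge|T|\ge|R\cap W|/(6\gamma\tau)\ge a/\sigma$. Finally, $u,v\in T\subseteq R$, so $\diam(T)\le d_X(u,v)$.\qed

\subsection{Oblivious Attacks: Proof of Theorem~\ref{thm:oblivious}}\label{sec:oblivious}

Take a $(\sigma,\nu/2)$-reliable clique cover, and let $\Lambda=\sigma\ln(2n^3/\nu)$. For each scale $a$, put each point in a set $N_a$ of centers independently with probability $\min\{1,\Lambda/a\}$. Let $H$ consist of the edges of $E_a$ with an end in $N_a$, over all scales. Its expected size is at most $2\Lambda\sigma\ell n$.

Fix an attack $B$, and fix a witness for each pair outside $B^\circ$. Suppose the witness $T$ of $\{u,v\}$ has scale $a$ and contains a center $z\in N_a$. Then $H\setminus B$ contains the path $u,z,v$, or the edge $\{u,v\}$ if $z\in\{u,v\}$. Its length is at most $2d_X(u,v)$. The probability that $T\cap N_a=\emptyset$ is at most $e^{-\Lambda/\sigma}=\nu/(2n^3)$. Say that $B$ \emph{succeeds} if this happens for some pair. Then $B$ succeeds with probability at most $\nu/(4n)$.

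Our distribution is that of $H$, conditioned on the event that $H$ has at most $8\Lambda\sigma\ell n$ edges and the empty attack does not succeed. By Markov's inequality this event has probability at least $1/2$. Put $B^+=X$ if $B$ succeeds, and $B^+=B^\circ$ otherwise. If $B=\emptyset$, then $B^+=\emptyset$. If $B\ne\emptyset$, then
\[
\E|B^+|\le\Big(1+\frac\nu2\Big)|B|+n\cdot\frac{\nu}{2n}\le(1+\nu)|B|.
\]
The size bound follows from Lemma~\ref{lem:clique}.\qed

\subsection{Adaptive Attacks: Proof of Theorem~\ref{thm:deterministic}}\label{sec:deterministic}

We may assume $k\le\ell$, since $n^{1/\ell}\le2$ and the spanner for $k=\ell$ serves all larger $k$. Take a $(\sigma,\nu/8)$-reliable clique cover, and put
\[
\Lambda=30000\,\sigma^2k^4\ell\,\nu^{-1}\ln n,\qquad p_a=\min\{1,\Lambda a^{1/k-1}\}.
\]
Let $H_a$ contain each edge of $E_a$ independently with probability $p_a$, and let $H=\bigcup_aH_a$. The expected size of $H$ is at most $\ell\Lambda\sigma n(2n)^{1/k}$.

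Given an attack $B$, call a pair $u,v\notin B$ \emph{broken} if $H\setminus B$ has no $u$--$v$ path with at most $k$ hops and length at most $k\cdot d_X(u,v)$. A \emph{threat} is a pair $(B,M)$, where $M$ is a set of disjoint pairs in $X\setminus B$ and $|M|>\nu|B|/2$. The threat is \emph{realized} if every pair in $M$ is broken.

If no threat is realized, then $H$ is $\nu$-reliable. Indeed, a maximal matching of broken pairs then has at most $\nu|B|/2$ pairs, and adding their ends to $B$ gives a faulty extension. To bound the probability that a threat is realized, we first choose witnesses with little overlap. This choice does not depend on $H$.

\begin{claim}\label{clm:overlap}
Let $(B,M)$ be a threat with $|M|=m$. There are a scale $a$, a set $M'\subseteq M$ with $|M'|\ge m/(2\ell)$, and witnesses $T_e\subseteq X\setminus B$ of scale $a$ for the pairs $e\in M'$, such that every point lies in $T_e$ for at most $9a$ pairs $e\in M'$.
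\end{claim}
\begin{proof}
We choose pairs $e\in M$ one at a time, each with a witness $T_e$ of some scale $a_e$. The \emph{load} of a point $z$ is the sum of $1/a_e$ over the chosen pairs with $z\in T_e$. Since $|T_e|\le a_e$, the total load is at most $m$. So the set $F$ of points whose load exceeds $8$ always has size at most $m/8$.

We treat $F$ as part of the attack. As $|B|<2m/\nu$,
\[
|(B\cup F)^\circ\setminus B|\le|F|+\frac\nu8\big(|B|+|F|\big)\le\frac m8+\frac m4+\frac m{64}<\frac m2.
\]
Hence, while fewer than $m/2$ pairs have been chosen, some unchosen pair avoids $(B\cup F)^\circ$. We choose it, with a witness disjoint from $B\cup F$. No load ever exceeds $9$. Once at least $m/2$ pairs have been chosen, let $a$ be their most common scale, and let $M'$ consist of the chosen pairs of that scale.
\end{proof}

\begin{claim}\label{clm:threat}
A threat $(B,M)$ with $|M|=m$ is realized with probability at most $n^{-9m/\nu}$.
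\end{claim}
\begin{proof}
Take $a$, $M'$ and the sets $T_e$ from Claim~\ref{clm:overlap}, and write $p=p_a$. If $p=1$, the pairs of $M'$ are edges of $H$, and the threat is not realized. So assume $p=\Lambda a^{1/k-1}<1$. Then $a>\Lambda\ge8k\sigma$. Put
\[
s=\Big\lfloor\frac a{2k\sigma}\Big\rfloor\ge\frac a{4k\sigma},\qquad L=36k\sigma,\qquad\lambda=\frac\Lambda{4k\sigma}\ge4k^2,\qquad D=sp\ge\lambda a^{1/k}.
\]
Every point lies in at most $9a\le Ls$ of the witnesses. Also $D\ge\lambda$ and $D^k\ge\lambda s$.

For each $e\in M'$, order its ends as $u,v$, and fix disjoint sets $T_e^1,\dots,T_e^{k-1}\subseteq T_e\setminus e$ of size $s$. This is possible because $(k-1)s+2\le a/\sigma\le|T_e|$. Let $\mathcal P$ be the family of all paths $u,z_1,\dots,z_{k-1},v$ with $z_i\in T_e^i$, over all $e\in M'$. Each is a set of $k$ edges of $E_a$, avoids $B$, and has length at most $k\cdot d_X(u,v)$. So if the threat is realized, then $H_a$ contains no member of $\mathcal P$. We apply Lemma~\ref{lem:janson}, in which
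\[
\mu=|M'|\,s^{k-1}p^k=|M'|\,D^k/s.
\]

Fix $P\in\mathcal P$ and $1\le j\le k-1$. We count the paths $P'\in\mathcal P$ that share exactly $j$ edges with $P$. There are at most $(2k^2)^j$ ways to specify the positions of the shared edges in $P'$ and, for each position, an edge of $P$ and its direction. Let $e'\in M'$ be the pair joined by $P'$. There are two cases.
\begin{itemize}
\item The first or last edge of $P'$ is shared. Then $e'$ is determined, since the pairs of $M'$ are disjoint. At least $j$ inner vertices of $P'$ are determined as well: fix an unshared edge of $P'$, and take from each shared edge its end closer to that edge. This leaves at most $s^{k-1-j}$ choices.
\item Neither is shared. Then at least $j+1$ inner vertices are determined. They lie in $T_{e'}$, so there are at most $Ls$ choices of $e'$. For each there are at most $s^{k-2-j}$ choices of the other vertices.
\end{itemize}
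In both cases there are at most $Ls^{k-1-j}$ completions. The only path that shares all $k$ edges with $P$ is $P$ itself. Therefore
\begin{align*}
\bar\Delta&\le\mu\Big(1+\sum_{j=1}^{k-1}(2k^2)^jLs^{k-1-j}p^{k-j}\Big)\\
&=\mu\cdot\frac{D^k}s\Big(\frac s{D^k}+L\sum_{j=1}^{k-1}\Big(\frac{2k^2}D\Big)^j\Big)
\le\mu\cdot\frac{D^k}s\cdot\frac{5k^2L}\lambda.
\end{align*}
It follows that
\[
\frac{\mu^2}{2\bar\Delta}\ge\frac{|M'|\,\lambda}{10k^2L}\ge\frac{m\Lambda}{2880\,\ell k^4\sigma^2}\ge\frac{9m\ln n}\nu.\qedhere
\]
\end{proof}

A threat with $|M|=m$ has $m\ge1$ and $|B|<2m/\nu$. So there are at most $(n+1)^{2m/\nu}\,n^{2m}\le n^{6m/\nu}$ such threats. By Claim~\ref{clm:threat}, the probability that any threat is realized is at most $\sum_{m\ge1}n^{-3m}<1/4$. With probability at least $1/2$, the size of $H$ is at most twice its expectation. Hence some outcome is a deterministic $\nu$-reliable $k$-hop $k$-spanner with at most
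\[
2\ell\Lambda\sigma n(2n)^{1/k}\le n^{1+1/k}\cdot(\nu^{-1}\log n)^{O(r)}
\]
edges.\qed

\section{Lower Bounds for General Metrics}\label{sec:lower}

We now show that general metrics are harder than the uniform metric. The first bound is the one that the girth conjecture predicts for ordinary spanners. The second exceeds the upper bound for ordinary spanners.

\begin{theorem}\label{thm:girth}
For every integer $k\ge1$ and infinitely many $n$, there is an $n$-point metric for which every deterministic $\nu$-reliable spanner with $\nu\in(0,1)$ and stretch below $2k+1$ has at least $n^{1+1/k}/(16k)$ edges.
\end{theorem}

\begin{theorem}\label{thm:beyond}
For every $\eps\in(0,1)$ there is $c$ such that, for every integer $k\ge1$ and infinitely many $n$, some $n$-point metric has the following properties for all $\nu\le(\log n)^{-c}$.
\begin{enumerate}
\item Every deterministic $\nu$-reliable spanner with stretch below $2k+3$ has $\Omega(n^{1+(1-\eps)/k})$ edges.
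\item Every oblivious $\nu$-reliable spanner with stretch below $5$ has $\Omega(n^{2-\eps})$ edges.
\end{enumerate}
\end{theorem}

\subsection{Reaching the Girth Bound: Proof of Theorem~\ref{thm:girth}}

Let $q>k$ be a prime, and let $\varphi(a)=(a,a^2,\dots,a^k)\in\mathbb F_q^k$. Let $U$ and $V$ be disjoint copies of $\mathbb F_q^k$, so that $n=2q^k$. For each $x\in U$ and $a\in\mathbb F_q$, the graph $G$ has an edge with \emph{label} $a$ from $x$ to $x+\varphi(a)\in V$. The edges of each label form a perfect matching. The metric is $d_X=\min\{d_G,2k+1\}$ on $X=U\cup V$.

Every walk of length at most $2k$ between the ends of an edge with label $a$ uses the label $a$. Indeed, let its labels, starting from $U$, be $a_1,b_1,\dots,b_{j-1},a_j$, where $j\le k$. Then $\sum_i\varphi(a_i)=\varphi(a)+\sum_i\varphi(b_i)$. So the multisets $\{a_1,\dots,a_j\}$ and $\{a,b_1,\dots,b_{j-1}\}$ have the same first $j$ power sums. Since $q>j$, Newton's identities show that they are equal.

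Let $H$ be a spanner as in the theorem. For each edge of $H$ with weight at most $2k$, fix a shortest path in $G$ between its ends. Some label $a$ occurs on at most $2k|E(H)|/q$ of these paths. Let $B$ contain one end of each edge of $H$ whose path uses $a$.

Suppose that $H\setminus B$ has a path of weight below $2k+1$ between the ends of an edge with label $a$. Its weight is an integer, so it is at most $2k$. Replacing its edges by their fixed paths gives a walk in $G$ of length at most $2k$ that avoids the label $a$, which is impossible. So $B^+$ meets all $n/2$ edges with label $a$. Thus $n/2\le2|B|\le4k|E(H)|/q$, and $|E(H)|\ge qn/(8k)\ge n^{1+1/k}/(16k)$.\qed

\subsection{Beyond the Girth Bound: Proof of Theorem~\ref{thm:beyond}}

A matching $M$ in a graph is \emph{induced} if its vertex set $V(M)$ spans no other edge. We use the following form of the Ruzsa--Szemer\'edi construction.

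\begin{lemma}\label{lem:RS}
For every $\eps\in(0,1)$ there is $c_0$ such that, for infinitely many $n$, there are an $n$-vertex bipartite graph $G=(U\cup V,E)$ and a number $\Delta\ge n^{1-\eps}$ with the following properties. The maximum degree is at most $\Delta$, we have $|E|\ge n\Delta/4$, and $E$ can be partitioned into at most $\Delta(\log n)^{c_0}$ induced matchings.
\end{lemma}
\begin{proof}
Let $b=\lceil2/\eps\rceil$, let $d$ be large, and put $C=d^b$ and $N=Cd$. Let $A\subseteq[C]^d$ be a largest set of vectors with the same Euclidean norm, and put $\Delta=|A|\ge C^d/(dC^2)$. Let $U=[N]^d$, and let $V$ be a disjoint copy of $[N+C]^d$. Join $x\in U$ to $x+a\in V$ for each $a\in A$. All degrees are at most $\Delta$. As $|V|=(1+1/d)^d|U|\le3|U|$, we have $|E|=|U|\Delta\ge n\Delta/4$. Also $\log\Delta/\log n$ tends to $b/(b+1)>1-\eps$ as $d$ grows.

For $a\in A$ and $j\in[dCN]$, let $M_{a,j}=\{(x,x+a):x\in U,\ \langle a,x\rangle=j\}$. These matchings partition $E$, and $dCN=d^{2b+2}\le(\log n)^{2b+2}$. To see that they are induced, suppose that $\langle a,x\rangle=\langle a,x'\rangle$ and $x'+a'=x+a$ for some $a'\in A$. Then $\langle a,a'\rangle=\|a\|^2=\|a'\|^2$. So $a'=a$ and $x'=x$.
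\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Take $G$ from Lemma~\ref{lem:RS} with $n$ large, and let $X=U\cup V$. Adjacent vertices are at distance $1$, distinct vertices on the same side are at distance $2$, and all other pairs are at distance $3$. Every triangle has two vertices on the same side, so the triangle inequality holds. Put $L=(\log n)^{c_0}$ and $c=c_0+1$, so that $\nu\le1/(8L)$.

\emph{Deterministic spanners.} Let $D=(\Delta/32)^{1/k}$, which is at least $2$ for large $n$. Suppose that $H$ has at most $nD/32$ edges. Call a point \emph{heavy} if its degree in $H$ exceeds $D$. There are at most $n/16$ heavy points, and they touch at most $n\Delta/16$ edges of $G$. Discard these edges. Discard also every edge of $G$ whose ends are joined in $H$ by a path with at most $k$ hops and no heavy point. There are at most $n(D+\dots+D^k)\le2nD^k=n\Delta/16$ of those.

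At least $n\Delta/8$ edges remain. So at least $n/(8L)$ remaining edges form an induced matching $M$. Let $B=X\setminus V(M)$. The only pairs at distance $1$ in $V(M)$ are those of $M$, and none of them is an edge of $H$. Thus all edges of $H\setminus B$ have weight at least $2$. A path in $H\setminus B$ between the ends of a pair in $M$ has no heavy point, so it has at least $k+1$ hops. One of them crosses between $U$ and $V$, and has weight $3$. The path therefore has weight at least $2k+3$.

For stretch below $2k+3$, it follows that $|B^+\setminus B|\ge|M|\ge\nu n>\nu|B|$. Hence a reliable spanner has more than $nD/32=\Omega(n^{1+(1-\eps)/k})$ edges.

\emph{Oblivious spanners.} Suppose that every graph $H$ in the support has at most $n\Delta/8$ edges. Then each misses at least $n\Delta/8$ edges of $G$. So some matching $M$ of the partition satisfies $\E|M\setminus E(H)|\ge n/(8L)$. Let $B=X\setminus V(M)$, and consider a path in $H\setminus B$ between the ends of a pair in $M\setminus E(H)$. It has at least two hops. Since $M$ is induced, its first and last hops have weight at least $2$. Its total weight is odd, because the hops of odd weight are exactly those that cross between $U$ and $V$. So its weight is at least $5$.

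For stretch below $5$, it follows that $\E|B^+\setminus B|\ge n/(8L)>\nu|B|$. Hence an oblivious reliable spanner has more than $n\Delta/8=\Omega(n^{2-\eps})$ edges.
\end{proof}

\section{Conclusions}

Up to polylogarithmic factors, reliable spanners for minor-free metrics are as sparse as those for the uniform metric, at every stretch and against both kinds of attacker. General metrics require more edges, and for small $\nu$ more than ordinary spanners do. We leave three questions open.
\begin{enumerate}
\item Can a shadow cover be computed in polynomial time? Given one, both of our spanners can be sampled in polynomial time.
\item Our overhead $(\nu^{-1}\log n)^{O(r)}$ has a large exponent. Do planar metrics have oblivious reliable $2$-spanners with $O(n\log n)$ edges for constant $\nu$, matching the lower bound of \cite{BKK25}?
\item Is Theorem~\ref{thm:beyond} tight? That is, does every metric have a deterministic $\nu$-reliable $(2k+1)$-spanner with $n^{1+1/k}\cdot\mathrm{poly}(\nu^{-1},\log n)$ edges?
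\end{enumerate}

\end{document}
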